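\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qp}[1]{\lVert #1\rVert_{q\to p}}
\newcommand{\mA}{\bm{A}}\newcommand{\mD}{\bm{D}}\newcommand{\mH}{\bm{H}}
\newcommand{\mI}{\bm{I}}\newcommand{\mK}{\bm{K}}\newcommand{\mL}{\bm{L}}
\newcommand{\mM}{\bm{M}}\newcommand{\mP}{\bm{P}}\newcommand{\mS}{\bm{S}}
\newcommand{\mW}{\bm{W}}\newcommand{\mZ}{\bm{Z}}
\newcommand{\vb}{\bm{b}}\newcommand{\vd}{\bm{d}}\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}\newcommand{\vl}{\bm{l}}\newcommand{\vt}{\bm{t}}
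\newcommand{\vu}{\bm{u}}\newcommand{\vv}{\bm{v}}\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}\newcommand{\vz}{\bm{z}}\newcommand{\vG}{\bm{G}}
\newcommand{\vPhi}{\bm{\Phi}}\newcommand{\vrho}{\bm{\rho}}\newcommand{\vxi}{\bm{\xi}}
\newcommand{\ones}{\bm{1}}\newcommand{\zeros}{\bm{0}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\defi}{def}

\title{$q\to p$ Norms of Non-Negative Matrices: Polylogarithmically Many\\
Matrix-Vector Products for $q\ge p$, and Hardness for $q<p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $q\ge p\ge1$, the $\ell_{q\to p}$-norm of a non-negative $m\times n$ matrix $\mA$ can be $(1-\epsilon)$-approximated using $\polylog(n/\epsilon)$ products with $\mA$ and $\mA^T$, and $(m+n)\polylog(n/\epsilon)$ further operations. The algorithm of [Objois-Vladu '25] uses $\Ot(1/(q\epsilon))$ products. The high-accuracy algorithm of [Pirazzini-Spielman '26] needs the entries of $\mA$ and takes time $\Ot(\nnz(\mA)^{3/2})$. Our algorithm is randomized, and a deterministic variant uses $\Ot(1+1/\sqrt{q\epsilon})$ products.

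We also show that the hypothesis $q\ge p$ cannot be removed. For $1<q<p<\infty$, the randomized Exponential Time Hypothesis (ETH) rules out a running time of $\poly(m,n,1/\epsilon)$ for non-negative matrices. Its gap version rules out even an $n^{o(1)}$-approximation in polynomial time.
\end{abstract}

\section{Introduction}

This paper is about the cost of computing
\[
\qp{\mA}=\max_{\vx\ne\zeros}\frac{\norm{\mA\vx}_p}{\norm{\vx}_q}
\]
for a matrix $\mA\in\rr^{m\times n}$ with non-negative entries. Such norms measure the competitive ratio of oblivious routings \cite{BV11} and arise in robust optimization \cite{Ste05}. For $q\ge p\ge 1$ and $\epsilon\le 1/(2q)$, Objois and Vladu \cite{OV25} compute a $(1-\epsilon)$-approximation in time $\Ot(\nnz(\mA)/(q\epsilon))$.\footnote{In our bounds, $\Ot$ hides a fixed power of $\log(n/\epsilon)$, and nothing that depends on $p$, $q$ or the entries of $\mA$.}

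Their algorithm is \emph{matrix-free}: it touches the input only by multiplying vectors by $\mA$ and $\mA^T$. This matters whenever a product is much cheaper than writing the matrix down, as for a product of sparse matrices, a convolution or a Kronecker product. The price is a number of products linear in $1/\epsilon$. Pirazzini and Spielman \cite{PS26} obtain a logarithmic dependence on $1/\epsilon$, but their method needs the entries and is superlinear in their number.

Two questions remain. The first is whether a matrix-free algorithm can reach high accuracy with few products. For signed matrices it cannot, since already $p=q=2$ requires $\Omega(1/\sqrt\epsilon)$ products in high dimension \cite{SER18}. The second is whether the theorem extends to the hypercontractive range $q<p$, for which \cite{OV25} point out that no polynomial-time algorithm is known.

\subsection{Our Contributions}

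The answer to the first question is positive.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
\label{thm:intro-main}
Let $\mA\in\rr^{m\times n}$ be non-negative and let $q\ge p\ge1$. With high probability, one can find $\vx$ such that
\[
\frac{\norm{\mA\vx}_p}{\norm{\vx}_q}\ge(1-\epsilon)\qp{\mA}
\]
using $\Ot(1)$ products with $\mA$ and $\mA^T$, and $\Ot(m+n)$ further operations.
\end{theorem}

Up to logarithmic factors, computing the norm to high accuracy thus costs the same as multiplying one vector by $\mA$ and one by $\mA^T$. For an explicit matrix the running time is nearly linear, and for a dense $n\times n$ Toeplitz matrix it is $\Ot(n)$. The output certifies its own quality, so it also solves the decision problem of \cite{OV25} for every guess at once. Without randomness we use $\Ot(1+1/\sqrt{q\epsilon})$ products, a quadratic improvement over \cite{OV25} (Corollary~\ref{cor:det}).

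The answer to the second question is negative under standard hypotheses.

\begin{theorem}[Informal version of Theorem~\ref{thm:hard}]
\label{thm:intro-hard}
Fix $1<q<p<\infty$, and consider non-negative $n\times n$ matrices. Under randomized ETH, no polynomial-time algorithm approximates $\qp{\mA}$ within a factor $1+1/\log^3 n$. Under randomized Gap-ETH, none does so within a factor $n^{o(1)}$.
\end{theorem}

The two theorems leave out only $q=1$ and $p=\infty$, where the norm is the largest norm of a column or of a row. Our upper bounds count arithmetic operations on real numbers. We do not analyze bit complexity, and we have not optimized the logarithmic factors.

\subsection{Our Techniques}

\paragraph{A Newton method.} In the variables $\vu=\vx^q$ the problem is a nonlinear eigenvalue problem $\lambda\vu=\vG(\vu)$. The map $\vG$ is concave in $\vu$ and convex in $\ln\vu$. We add a regularizer and run Newton's method from above. Concavity keeps the iterates above the solution. Convexity shows that a step reduces the $\ell_\infty$ distance between the logarithms of the iterate and of the solution from $R$ to $R^2/(1+R)$. Lowering $\lambda$ in phases gives $O(\log^2(n/\epsilon))$ steps in total.

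\paragraph{A preconditioner built from products.} Each step is a dense diagonally dominant system whose entries we cannot see. We build a sparse preconditioner for it in levels. A level embeds the vertices using logarithms of solutions to regularized systems with Cauchy right-hand sides. Vertices that land close together are well connected, so the edges between them can be replaced by stars. Our bound on the weight of the other edges halves at each level. The levels already built precondition the systems needed for the next one.

\paragraph{Hardness.} In dimension $k$, the Gaussian noise operator has a $k$-parameter family of $L_q\to L_p$ extremizers. We store $b$ Boolean variables in each parameter, and perturb the operator so that violated clauses lower the value. A stability theorem for the log-Sobolev inequality shows that other functions do not do much better. The operator can then be sampled down to a matrix of size $e^{Ck}$, \emph{with $C$ independent of $b$}. A polynomial-time algorithm would therefore solve formulas with $bk$ variables in time $e^{O(k)}$.

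\subsection{Related Works}

Boyd \cite{Boy74} introduced a nonlinear power method for non-negative matrices, and Bhaskara and Vijayaraghavan \cite{BV11} proved that it runs in polynomial time for $q\ge p$. Steinberg \cite{Ste05} found the concave formulation that we use. Cutting planes \cite{JLSW20} solve it in time $\Ot(n\nnz(\mA)+n^3)$. The closest results to ours are \cite{OV25} and the $\Ot(\nnz(\mA)^{3/2})$ interior point method of \cite{PS26}, which brought Laplacian solvers to this problem. For $p=q=2$ and explicit matrices, high accuracy in almost linear time is due to \cite{AJSS19}.

Monotone convergence of Newton's method is classical \cite{OR70}. Lowering the shift by a Collatz--Wielandt bound is the idea of the Noda and Newton--Noda iterations \cite{Nod71,LGL17}. Jambulapati et al.\ \cite{JLM23} recover a spectral approximation of an unknown Laplacian in time $\Ot(n^2)$, which is too slow for us. Our preconditioner combines ideas from Steiner preconditioners \cite{Gre96}, bottom-up hierarchies \cite{LRW25}, length-constrained expander decompositions \cite{HRG22}, Cauchy sketches \cite{Ind06}, and Moser's estimate for the logarithm of a supersolution \cite{Mos61}.

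For $q<p$, hardness of approximation is known for matrices with entries of both signs \cite{BBH12,BGG19}. We know of no earlier hardness of approximation for non-negative matrices. Our reduction builds on Nelson's theorem \cite{Nel73}, on Gross's proof of it \cite{Gro75}, and on a theorem of Eldan, Lehec and Shenfeld \cite{ELS20}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

Products, powers, logarithms and inequalities of vectors are coordinate-wise. The symbol $\preceq$ is the positive semidefinite order, and $q^*=q/(q-1)$. In Sections~\ref{sec:prelim} and~\ref{sec:algo}, real arithmetic, rounding, $\exp$, $\ln$ and drawing a uniform or Cauchy variable have unit cost. High probability means $1-(n/\epsilon)^{-c}$ for any desired constant $c$.

In these two sections $1\le p\le q<\infty$ and $0<\epsilon\le1/2$. (For $q=\infty$ the vector $\ones$ is optimal.) We assume $\mA\neq\zeros$. After computing $\mA\ones$, we ignore the zero rows and rescale so that $\norm{\mA\ones}_p=1$.

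\subsection{Potentials}

For $\vu>\zeros$ put $\vx=\vu^{1/q}$ and $\vy=\mA\vx$, and define
\[
f(\vu)=\norm{\vy}_p^q,\qquad
\vPhi(\vx)=\nabla f(\vu)=\norm{\vy}_p^{q-p}\,\frac{\mA^T\vy^{p-1}}{\vx^{q-1}},\qquad
\vG(\vu)=\vu\,\vPhi(\vx).
\]
The vector $\vPhi$ is the vector of potentials of \cite{OV25}. Both $f$ and $\vG$ are monotone and homogeneous of degree one, and $\sum_j\vG_j=f$. Write $\Lambda=\qp{\mA}^q=\sup_{\vu}f(\vu)/\norm{\vu}_1$. Since $f(\ones)=1$, we have $1/n\le\Lambda\le1$.

Let $\mW=\mW(\vu)$ have entries $\mW_{jk}=\vu_k\,\partial\vG_j/\partial\vu_k$. Differentiating gives
\begin{equation}
\label{eq:W}
q\mW=\diag(\vG)+(p-1)\norm{\vy}_p^{q-p}\diag(\vx)\mA^T\diag(\vy^{p-2})\mA\diag(\vx)+\frac{q-p}{f}\,\vG\vG^T .
\end{equation}
So $\mW$ is symmetric and non-negative, $\mW\ones=\vG$, and $\mW$ can be applied with $O(1)$ products with $\mA$ and $\mA^T$. We prove the next lemma in Appendix~\ref{app:prelim}. Its second part is the Collatz--Wielandt bound of \cite{BV11}.

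\begin{lemma}
\label{lem:sandwich}
For all $\vu,\vt>\zeros$ we have $\vG(\vu)+\mW(\vu)\ln\vt\le\vG(\vu\vt)\le\mW(\vu)\vt$. Moreover, $\Lambda\le\max_j\vPhi(\vx)_j$.
\end{lemma}

\subsection{Diagonally Dominant Systems}

We call a symmetric matrix $\mM$ \emph{SDDM} if its off-diagonal entries are non-positive, $\mM\ones\ge\zeros$, and it is positive definite. Then $\mM^{-1}$ is entrywise non-negative and
\begin{equation}
\label{eq:sddm}
\diag(\mM\ones)\preceq\mM\preceq2\diag(\mM_{11},\dots,\mM_{nn}).
\end{equation}

\begin{definition}
For $\mM$ SDDM and $\vb>\zeros$, a \emph{$\zeta$-solution} of $\mM\vt=\vb$ is a vector $\vt$ with $\vb\le\mM\vt\le(1+\zeta)\vb$. It satisfies $\zeros<\mM^{-1}\vb\le\vt\le(1+\zeta)\mM^{-1}\vb$.
\end{definition}

\begin{lemma}
\label{lem:cg}
Let $\mZ$ be positive definite, and suppose that the eigenvalues of $\mZ\mM$ are within a factor $\chi$ of each other. Let $\kappa\ge2$ bound the condition number of $\mM$ and the ratios $\vb_i/\vb_j$. For $0<\zeta\le1$, a $\zeta$-solution can be found with $O(\sqrt\chi\log(n\kappa/\zeta))$ vector operations and applications of $\mM$ and $\mZ$.
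\end{lemma}

\begin{proof}
Run preconditioned conjugate gradients on $\vb'=(1+\zeta/2)\vb$. After $j$ steps the residual has Euclidean norm at most $2\sqrt\kappa\,e^{-j/\sqrt\chi}\norm{\vb'}_2$. Stop when its norm is at most $\zeta\min_i\vb_i/2$.
\end{proof}

\begin{theorem}[\cite{ST14,PS14}]
\label{thm:sdd}
Let $\mS$ be an explicit SDDM matrix with $s$ nonzero entries and condition number at most $\kappa$, and let $c$ be a constant. With probability $1-(s\kappa)^{-c}$ one can construct a symmetric linear operator $\mZ$ with $\frac12\mS^{-1}\preceq\mZ\preceq2\mS^{-1}$. Constructing and applying $\mZ$ take work $s\polylog(s\kappa)$ and depth $\polylog(s\kappa)$.
\end{theorem}

\section{Computing \texorpdfstring{$\ell_{q\to p}$}{q to p}-Norms from Few Matrix-Vector Products}
\label{sec:algo}

\subsection{A Deterministic Algorithm}

Set $\sigma=1/\ln(3n)$, so that $0<\sigma<1$ and $(en)^\sigma\le e$. We follow the solution of
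\begin{equation}
\label{eq:reg}
\lambda\vu=\vG(\vu)+\vu^{1-\sigma}
\end{equation}
as $\lambda$ decreases to $\Lambda$.

\begin{definition}
A vector $\vu>\zeros$ is a \emph{$\lambda$-supersolution} if $\lambda\vu\ge\vG(\vu)+\vu^{1-\sigma}$.
\end{definition}

Every supersolution satisfies $\vu\ge\lambda^{-1/\sigma}\ones$. The following comparison principle is proved in Appendix~\ref{app:compare}.

\begin{lemma}
\label{lem:compare}
If a $\lambda$-supersolution exists, then \eqref{eq:reg} has a positive solution $\vu^{[\lambda]}$ that lies below every $\lambda$-supersolution. If $\lambda'<\lambda$ also has a supersolution, then $\vu^{[\lambda']}\ge\vu^{[\lambda]}$.
\end{lemma}

We say that $\vu$ is \emph{$R$-close} for $\lambda$ if it is a $\lambda$-supersolution and $\vu\le e^R\vu^{[\lambda]}$. Newton's method for \eqref{eq:reg} replaces $\vu$ by $\vu\vt$, where $\mM\vt=\vb$ and
\begin{equation}
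\label{eq:newton}
\mM=\diag\bigl(\lambda\vu-(1-\sigma)\vu^{1-\sigma}\bigr)-\mW(\vu),\qquad \vb=\sigma\vu^{1-\sigma}.
\end{equation}

\begin{lemma}
\label{lem:newton}
Let $\vu$ be $R$-close for $\lambda$. Then $\mM$ is SDDM and $\mM\ones\ge\vb$. If $\vt$ is a $\zeta$-solution of $\mM\vt=\vb$, then $\vu\vt$ is $\bigl(\frac{R^2}{1+R}+\zeta\bigr)$-close for $\lambda$.
\end{lemma}

\begin{proof}
Write $\vG=\vG(\vu)$ and $\vrho=\lambda\vu-\vG-\vu^{1-\sigma}\ge\zeros$. Then $\mM=\diag(\vG+\vb+\vrho)-\mW$, so $\mM\ones=\vb+\vrho>\zeros$ and $\mM$ is SDDM. By Lemma~\ref{lem:sandwich} and the inequality $t^{1-\sigma}\le(1-\sigma)t+\sigma$,
\[
\vG(\vu\vt)+(\vu\vt)^{1-\sigma}\le\mW\vt+(1-\sigma)\vu^{1-\sigma}\vt+\vb=\lambda\vu\vt-\mM\vt+\vb\le\lambda\vu\vt .
\]
Hence $\vu\vt$ is a supersolution.

Write $\vu^{[\lambda]}=\vu e^{-\vl}$ with $\zeros\le\vl\le R\ones$. Multiply coordinate $j$ of the equation for $\vu^{[\lambda]}$ by $e^{\vl_j}$. Homogeneity and the lower bound in Lemma~\ref{lem:sandwich} give
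\[
\lambda\vu_j=\vG_j\bigl(\vu e^{\vl_j\ones-\vl}\bigr)+\vu_j^{1-\sigma}e^{\sigma\vl_j}
\ge(1+\vl_j)\vG_j-(\mW\vl)_j+(1+\sigma\vl_j)\vu_j^{1-\sigma}.
\]
This says $(\vG+\vb)\vl-\mW\vl\le\vrho$, and so $\mM\vl\le\vrho+\vrho\vl\le(1+R)\vrho$. Let $\hat\vt=\mM^{-1}\vb=\ones-\mM^{-1}\vrho$. Since $\mM^{-1}$ is non-negative, $\vl\le(1+R)(\ones-\hat\vt)$. Therefore
\[
\ln\frac{\vu\vt}{\vu^{[\lambda]}}\le\vl+\ln\hat\vt+\zeta\ones\le\vl-(\ones-\hat\vt)+\zeta\ones\le\frac{R}{1+R}\,\vl+\zeta\ones. \qedhere
\]
\end{proof}

The exponent $\sigma$ is chosen so that a close vector determines $\lambda-\Lambda$ up to a constant factor.

\begin{lemma}
\label{lem:gap}
Let $\vu$ be $R$-close for $\lambda$, and let $\eta=\norm{\vu}_\infty^{-\sigma}$. Then
\[
\lambda-(e^Rn)^\sigma\eta\le\frac{f(\vu^{[\lambda]})}{\norm{\vu^{[\lambda]}}_1}\le\Lambda\le\max_j\vPhi(\vx)_j\le\lambda-\eta .
\]
\end{lemma}

\begin{proof}
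Let $\vv=\vu^{[\lambda]}$. Summing \eqref{eq:reg} and applying H\"older's inequality gives $f(\vv)\ge\lambda\norm{\vv}_1-n^\sigma\norm{\vv}_1^{1-\sigma}$. The first inequality follows since $\norm{\vv}_1\ge e^{-R}\norm{\vu}_\infty$. The next two are the definition of $\Lambda$ and Lemma~\ref{lem:sandwich}. The last holds because $\vu$ is a supersolution.
\end{proof}

\begin{algorithm}[H]
\caption{Newton's method for the $\ell_{q\to p}$-norm}
\label{alg:main}
\begin{algorithmic}
\Require Products with $\mA\ge\zeros$ and $\mA^T$, where $\norm{\mA\ones}_p=1$; reals $q\ge p\ge1$ and $\epsilon$.
\State $\delta\gets\min\{q\epsilon,1\}/8$, \quad $\lambda\gets2$, \quad $\vu\gets\ones$
\Loop \Comment{one phase}
\For{$\lceil4/\sigma\rceil+\lceil\log_2(2/\delta)\rceil$ steps}
\State $\vu\gets\vu\vt$, where $\vt$ is a $(\delta/4)$-solution of the system \eqref{eq:newton}
\EndFor
\State $\eta\gets\norm{\vu}_\infty^{-\sigma}$
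\If{$\eta\le\delta\lambda$} \textbf{return} $\vx=\vu^{1/q}$ \EndIf
\State $\lambda\gets\lambda-\eta/2$, \quad $\vu\gets2^{1/\sigma}\vu$
\EndLoop
\end{algorithmic}
\end{algorithm}

Each phase shrinks $\lambda-\Lambda$ by a constant factor. This leads to the next lemma, proved in Appendix~\ref{app:outer}.

\begin{lemma}
\label{lem:outer}
Algorithm~\ref{alg:main} solves $O(\log^2(n/\epsilon))$ systems and returns $\vx>\zeros$ with
\begin{equation}
\label{eq:goal}
\frac{\norm{\mA\vx}_p}{\norm{\vx}_q}\ge(1-\epsilon)\max_j\vPhi(\vx)_j^{1/q}\ge(1-\epsilon)\qp{\mA}.
\end{equation}
In each system, for all $i,j$,
\begin{equation}
\label{eq:range}
\frac{\sigma\delta}{15}\,\lambda\vu_j\le\vb_j\le(\mM\ones)_j\le\mM_{jj}\le\lambda\vu_j
\qquad\text{and}\qquad
\frac{\vu_i}{\vu_j}\le\Bigl(\frac{15}{\delta}\Bigr)^{1/\sigma}.
\end{equation}
\end{lemma}

\begin{corollary}
\label{cor:det}
A vector satisfying \eqref{eq:goal} can be computed deterministically with $\Ot(1+1/\sqrt{q\epsilon})$ products with $\mA$ and $\mA^T$, and $O(m+n)$ further operations per product.
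\end{corollary}

\begin{proof}
By \eqref{eq:sddm} and \eqref{eq:range}, Lemma~\ref{lem:cg} applies with $\mZ=\diag(\vu)^{-1}$, $\chi=30/(\sigma\delta)$ and $\log\kappa=\Ot(1)$.
\end{proof}

\subsection{An Algorithm with Polylogarithmically Many Products}

To remove the factor $1/\sqrt{q\epsilon}$ we need a better preconditioner. The matrix $\mL=\mM-\diag(\mM\ones)$ is the Laplacian of a graph with unknown weights $w_{ij}\ge0$. For a vector $\vd>\zeros$ and a partition $\mathcal P$ of the vertices, define $\mK_{\mathcal P,\vd}$ by
\[
\vv^T\mK_{\mathcal P,\vd}\,\vv=\sum_{C\in\mathcal P}\min_{a\in\rr}\sum_{i\in C}\vd_i(\vv_i-a)^2 .
\]
This is the Schur complement of a graph with only $n$ edges, in which each part $C$ is joined to a new center with weights $\vd_i$.

Fix an integer $r\ge1$, and put $B=16(2+\ln(16n))$, $s=16rB$ and $\phi=1/(16rs^2)$. Given $\vd>\zeros$ and $\mD=\diag(\vd)$, one \emph{level} consists of the following steps.
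\begin{enumerate}
\item Draw $r$ vectors $\vxi\in\rr^n$ with independent standard Cauchy entries. For each vector and each sign, let $\vg=\ones+\max\{\pm\vxi,\zeros\}$, and compute a $\frac1{4B}$-solution $\vh$ of $(\mL+\phi\mD)\vh=\phi\mD\vg$.
\item Map each vertex $i$ to the point $\vz_i\in\rr^{2r}$ that lists the $2r$ numbers $s\ln\vh_i$.
\item Partition the vertices $r$ times, by independent uniformly shifted grids of side $4r$ in $\rr^{2r}$. Let $\mK$ be the sum of the $r$ matrices $\mK_{\mathcal P,\vd}$.
\end{enumerate}

\begin{lemma}
\label{lem:level}
With probability at least $1-2n^2(3/4)^r$, the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i<j}w_{ij}\norm{\vz_i-\vz_j}_2^2\le\norm{\vd}_1/8$.
\item[(b)] Any two vertices with $\norm{\vz_i-\vz_j}_2\le1$ share a part in some partition.
\item[(c)] $\mK\preceq\Gamma\mL$, where $\Gamma=8r/\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
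(a) Each $\vh$ is positive and satisfies $(\mL+\phi\mD)\vh\ge\zeros$. Since $(\ln a-\ln b)^2\le(a-b)^2/(ab)$,
\[
\sum_{i<j}w_{ij}(\ln\vh_i-\ln\vh_j)^2\le\sum_{i<j}w_{ij}\frac{(\vh_i-\vh_j)^2}{\vh_i\vh_j}=-\sum_i\frac{(\mL\vh)_i}{\vh_i}\le\phi\norm{\vd}_1 .
\]
Sum over the coordinates and use $2rs^2\phi=1/8$.

(b) One grid separates such a pair with probability at most $\norm{\vz_i-\vz_j}_1/(4r)\le1/2$. So (b) fails with probability at most $n^22^{-r}$.

(c) The matrix $\mP=(\mL+\phi\mD)^{-1}\phi\mD$ is non-negative, its rows $\mP_i$ sum to one, and $\mD\mP$ is symmetric. We first show that vertices sharing a part satisfy $\norm{\mP_i-\mP_j}_1\le1$.

Suppose that $\norm{\mP_i-\mP_j}_1>1$, and consider one vector $\vxi$. The difference $(\mP\vxi)_i-(\mP\vxi)_j$ is Cauchy with scale $\norm{\mP_i-\mP_j}_1$, so its absolute value is at least $1$ with probability at least $1/2$. From $\Pr[|\vxi_k|>t]\le1/t$ we get
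\[
\Pr[\norm{\vxi}_\infty>16n]\le1/16
\qquad\text{and}\qquad
\E\bigl[1+\min\{|\vxi_k|,16n\}\bigr]\le B/16 .
\]
By Markov's inequality, a given coordinate of $\mP(\ones+|\vxi|)$ exceeds $B$ with probability at most $1/8$. The two vectors $\vg$ differ by $\vxi$. So with probability at least $1/4$, for one of them the numbers $(\mP\vg)_i$ and $(\mP\vg)_j$ are at most $B$ and differ by at least $1/2$. Their logarithms then differ by at least $1/(2B)$. As $\ln\vh-\ln(\mP\vg)$ has entries in $[0,1/(4B)]$, the points $\vz_i$ and $\vz_j$ differ by at least $s/(4B)=4r$ in some coordinate, and never share a part. This happens for all such pairs, except with probability $n^2(3/4)^r$.

Now fix $\vv$ and let $e_i=\sum_k\mP_{ik}(\vv_i-\vv_k)^2$. With $\bm N=\mD^{-1/2}\mL\mD^{-1/2}$ we have
\[
\mD(\mI-\mP)=\mD^{1/2}\bm N(\bm N+\phi\mI)^{-1}\mD^{1/2}\preceq\mL/\phi ,
\]
so $\sum_i\vd_ie_i=2\vv^T\mD(\mI-\mP)\vv\le2\vv^T\mL\vv/\phi$. If $i$ and $j$ share a part, then $\sum_k\min\{\mP_{ik},\mP_{jk}\}\ge1/2$. Summing $(\vv_i-\vv_j)^2\le2(\vv_i-\vv_k)^2+2(\vv_j-\vv_k)^2$ with these weights gives $(\vv_i-\vv_j)^2\le4(e_i+e_j)$. Hence, for each part $C$,
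\[
\min_a\sum_{i\in C}\vd_i(\vv_i-a)^2=\frac{\sum_{i,j\in C}\vd_i\vd_j(\vv_i-\vv_j)^2}{2\sum_{i\in C}\vd_i}\le4\sum_{i\in C}\vd_ie_i .
\]
Thus $\mK_{\mathcal P,\vd}\preceq8\mL/\phi$ for each of the $r$ partitions.
\end{proof}

By (b) the stars account for the short edges, and by (a) the long edges have small total weight. In Appendix~\ref{app:solver} we pass the long edges to the next level and obtain the following solver.

\begin{lemma}
\label{lem:solver}
Let $\kappa\ge2$ and let $c$ be a constant. Let $\mM$ be SDDM with $\mM\ones\ge\ones$ and diagonal entries at most $\kappa$, and let $\ones\le\vb\le\kappa\ones$. With probability $1-(n\kappa)^{-c}$, a $(1/\kappa)$-solution of $\mM\vt=\vb$ can be found using $\polylog(n\kappa)$ products with $\mM$ and $n\polylog(n\kappa)$ further operations.
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $\mA\in\rr^{m\times n}$ be non-negative and nonzero, let $1\le p\le q<\infty$, and let $0<\epsilon\le1/2$. With high probability, Algorithm~\ref{alg:main} with the solver of Lemma~\ref{lem:solver} returns $\vx>\zeros$ satisfying \eqref{eq:goal}. It uses $\polylog(n/\epsilon)$ products with $\mA$ and $\mA^T$, and $(m+n)\polylog(n/\epsilon)$ further operations. These bounds do not depend on $p$, $q$ or the entries of $\mA$.
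\end{theorem}

\begin{proof}
Divide each system by $\min_j\vb_j$. By \eqref{eq:range}, it then satisfies the hypotheses of Lemma~\ref{lem:solver} with $\kappa=\frac{15}{\sigma\delta\epsilon}(15/\delta)^{1/\sigma}$. We have $1/\kappa\le\min\{\delta/4,\epsilon\}$ and $\log\kappa=O(\log^2(n/\epsilon))$. By \eqref{eq:W}, a product with $\mM$ costs $O(1)$ products with $\mA$ and $\mA^T$ and $O(m+n)$ operations. Lemma~\ref{lem:outer} and a union bound finish the proof.
\end{proof}

Apart from the products, the algorithm consists of $\Ot(1)$ vector operations, sorts and uses of Theorem~\ref{thm:sdd}. A product with an explicit matrix takes logarithmic depth, or one pass over the entries. This gives the following corollary.

\begin{corollary}
For an explicit matrix, a vector satisfying \eqref{eq:goal} can be found with high probability in work $\Ot(\nnz(\mA)+m+n)$ and depth $\polylog(mn/\epsilon)$. It can also be found in $\Ot(1)$ passes over the entries while storing $\Ot(m+n)$ numbers.
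\end{corollary}

\section{Hardness in the Hypercontractive Range}
\label{sec:hard}

Randomized ETH \cite{IPZ01} states that for some $c>0$, no randomized algorithm decides 3SAT on $N$ variables in time $O(2^{cN})$. Randomized Gap-ETH \cite{Din16,MR17} states that for some $\beta>0$, the same holds for distinguishing satisfiable formulas with $O(N)$ clauses from those in which every assignment violates at least $\beta N$ clauses. In both cases we may assume that each variable occurs a bounded number of times \cite{IPZ01,PY91}.

\begin{theorem}
\label{thm:hard}
Fix rational (or polynomial-time computable) $1<q<p<\infty$. Consider randomized algorithms whose input is a non-negative $n\times n$ matrix with entries of $O(\log n)$ bits.
\begin{enumerate}
\item Under randomized ETH, no polynomial-time algorithm approximates $\qp{\mA}$ within a factor $1+1/\log^3n$.
\item Under randomized Gap-ETH, for every $D$ there is $\alpha>0$ such that no algorithm running in time $O(n^D)$ approximates $\qp{\mA}$ within a factor $n^\alpha$.
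\end{enumerate}
\end{theorem}

Fix an integer $b\ge1$, and pad the formula so that its variables form $k$ blocks of $b$ variables. All constants in this section may depend on $p$, $q$ and the bound on occurrences. They depend on $b$ only when they carry the subscript $b$.

\subsection{Encoding the Formula in Gaussian Space}

Let $\gamma$ be the standard Gaussian measure on $\rr^k$ and let $Z\sim\gamma$. Norms of functions are taken with respect to $\gamma$, and $|\cdot|$ is the Euclidean norm on $\rr^k$. The Ornstein--Uhlenbeck semigroup $U_tg(x)=\E\,g(e^{-t}x+\sqrt{1-e^{-2t}}Z)$ has generator $\cL=\Delta-\langle x,\nabla\rangle$. For a probability measure $\mu$, put
\[
H(\mu)=\int\ln\frac{d\mu}{d\gamma}\,d\mu,\qquad
I(\mu)=\int\Bigl|\nabla\ln\frac{d\mu}{d\gamma}\Bigr|^2d\mu,\qquad
\defi(\mu)=\tfrac12I(\mu)-H(\mu).
\]
A measure with small deficit $\defi(\mu)$ is close, in the Wasserstein distance $\mathcal W_2$, to a mixture of translates of $\gamma$.

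\begin{theorem}[{\cite{ELS20}}]
\label{thm:els}
If $I(\mu)<\infty$, then there is a probability measure $\nu$ on $\rr^k$ such that $\defi(\mu)\ge\mathcal W_2(\mu,\nu*\gamma)^3/(15\sqrt k)$.
\end{theorem}

\paragraph{The potential.} Identify the assignments of a block with $a\in\{0,\dots,Q-1\}$, where $Q=2^b$. The Fej\'er kernels
\[
F_a(\theta)=\frac1{Q^2}\Bigl|\sum_{j=0}^{Q-1}e^{\mathrm ij(\theta-2\pi a/Q)}\Bigr|^2
\]
are non-negative, sum to one by Parseval's identity, and satisfy $F_a(2\pi a/Q)=1$. For $w\in\rr^k$, let $V(w)$ be the expected number of violated clauses when each block $j$ independently takes the value $a$ with probability $F_a(w_j)$. The minimum of $V$ equals the least number of violated clauses, and it is attained in $[0,2\pi]^k$.

Write $V(w)=\sum_{\xi\in\mathbb Z^k}\widehat V(\xi)e^{\mathrm i\langle\xi,w\rangle}$. Let $r=r(t)=1+(q-1)e^{2t}$ and $s=s(t)=r(t)e^{-t}$, and define $T>0$ by $r(T)=p$. For $t\in[0,T]$, define the real function
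\[
v_t(x)=\sum_\xi\widehat V(\xi)\exp\Bigl(\frac{\mathrm i\langle\xi,x\rangle}{s}+\frac{|\xi|^2}{2s^2}\Bigr).
\]
Since $s'/s=1-2/r$, a term-by-term calculation gives
\begin{equation}
\label{eq:v}
\E\,v_t(x+Z)=V(x/s),\qquad \partial_tv_t=(1-2/r)\,\cL v_t .
\end{equation}
Each clause contributes to $V$ a trigonometric polynomial in at most three coordinates, of degree less than $Q$ in each, with coefficients of modulus at most one. Each coordinate appears in $O(b)$ clauses. Hence, for $t\in[0,T]$,
\begin{equation}
\label{eq:vbound}
|v_t|\le C_bk,\qquad|\nabla v_t|\le C_b\sqrt k .
\end{equation}

\paragraph{The operator.} Given $\beta\in[1/k,1]$, let $\tau=c_b\beta^2$, where $c_b\in(0,1]$ is a small enough constant with $c_bTC_b\le1$. Define
\[
\cK g=e^{-\tau Tv_T}\cdot U_Tg .
\]
This operator has a positive kernel, and the multiplier $e^{-\tau Tv_T}$ is at most $e^k$.

\begin{lemma}
\label{lem:sound}
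If every assignment violates at least $\beta k$ clauses, then $\qp{\cK}\le e^{-\tau\beta kT/2}$.
\end{lemma}

\begin{proof}
By positivity and density, it suffices to consider $g$ equal to a positive constant plus a non-negative smooth function with compact support. Let $\psi=-\tau tv_t$ and $h=h_t=e^{\psi}U_tg$, so that $h_0=g$ and $h_T=\cK g$. The function $h$ is bounded above and away from zero, its spatial derivatives are bounded, and $\partial_th$ grows at most linearly. This justifies the differentiation and integration by parts below. We have
\[
\partial_th=\cL h-2\langle\nabla\psi,\nabla h\rangle+\bigl(\partial_t\psi-\cL\psi+|\nabla\psi|^2\bigr)h .
\]
Let $d\mu=h^r\,d\gamma/\norm{h}_r^r$. Then
\begin{gather*}
\frac{d}{dt}\ln\norm{h}_r=\frac{r'}{r^2}H(\mu)+\int\frac{\partial_th}{h}\,d\mu,\\
\int\frac{\cL h}{h}\,d\mu=-\frac{r-1}{r^2}I(\mu),\qquad
\int\frac{\langle\nabla\psi,\nabla h\rangle}{h}\,d\mu=-\frac1r\int\cL\psi\,d\mu .
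\end{gather*}
Now $r'=2(r-1)$, and $\partial_t\psi-(1-2/r)\cL\psi=-\tau v_t$ by \eqref{eq:v}. Therefore
\[
\frac{d}{dt}\ln\norm{h}_r=-\frac{2(r-1)}{r^2}\defi(\mu)-\tau\int v_t\,d\mu+\tau^2t^2\int|\nabla v_t|^2\,d\mu .
\]
Take $\nu$ from Theorem~\ref{thm:els} and write $\mathcal W_2(\mu,\nu*\gamma)=\omega\sqrt k$, so that $\defi(\mu)\ge\omega^3k/15$. Since $V\ge\beta k$ everywhere, \eqref{eq:v} gives $\int v_t\,d(\nu*\gamma)\ge\beta k$. By \eqref{eq:vbound}, $\int v_t\,d\mu\ge(\beta-C_b\omega)k$. Hence
\[
\frac1k\,\frac{d}{dt}\ln\norm{h}_r\le-\tau\beta+\Bigl(\tau C_b\omega-\frac{2(q-1)}{15p^2}\,\omega^3\Bigr)+\tau^2T^2C_b^2\le-\tau\beta+C_b'\tau^{3/2},
\]
where we maximized over $\omega\ge0$ and used $\tau\le1$. For $c_b\le(2C_b')^{-2}$ the right side is at most $-\tau\beta/2$. Integrate over $[0,T]$.
\end{proof}

\subsection{From the Operator to a Matrix}

Two lemmas, proved in Appendix~\ref{app:hard}, turn $\cK$ into a matrix whose size does not depend on $b$.

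\begin{lemma}
\label{lem:complete}
There are constants $R$ and $C_0$, independent of $b$, with the following property. Let $\cK'$ be obtained from $\cK$ by setting the kernel to zero unless both arguments have norm at most $R\sqrt k$. Then the kernel of $\cK'$ with respect to $\gamma$ is at most $e^{C_0k}$. If the formula is satisfiable, then $\qp{\cK'}\ge1-2e^{-k}$.
\end{lemma}

\begin{lemma}
\label{lem:sample}
Let $\mathcal J$ be an integral operator on a probability space, whose kernel $J$ takes values in $[0,M]$. Draw independent points $x_1,\dots,x_n,y_1,\dots,y_n$, and let $\mA_{ij}=n^{-1/p-1/q^*}J(y_i,x_j)$. With probability at least $0.99$,
\[
\bigl|\qp{\mA}-\qp{\mathcal J}\bigr|=O\bigl(M\,(n^{-1/(2p)}+n^{-1/(2q^*)})\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:sample} to $\cK'$ with $n=\lceil e^{Ck}\rceil$, where $C$ makes the error $O(e^{-k})$. The constant $C$ is independent of $b$. The kernel is $O_b(e^{O(k)})$-Lipschitz inside the ball, and with probability $1-o(1)$ no sample is within $e^{-k^2}$ of the boundary. So it suffices to generate the samples to $\poly(k)$ bits and to round the entries to $O(k)$ bits, which changes the norm by $O(e^{-k})$. For fixed $b$ this takes time $n^2\poly(k)$.

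By positivity, $\qp{\cK'}\le\qp{\cK}$. So for large $k$, with probability at least $0.98$,
\begin{align*}
\qp{\mA}&\ge1-O(e^{-k})&&\text{if the formula is satisfiable,}\\
\qp{\mA}&\le e^{-c_bT\beta^3k/2}+O(e^{-k})&&\text{if every assignment violates at least $\beta k$ clauses.}
\end{align*}
For large $k$ the ratio of these bounds is at least $\exp(c_b'\beta^3k)$, for some $c_b'>0$. An algorithm that runs in time $O(n^D)$ and has a smaller approximation factor separates the two cases in time $O_b(e^{(D+3)Ck})$. Since $k=\lceil N/b\rceil$, this is $O(2^{cN})$ once $b$ is a large enough constant.

For the first claim take $\beta=1/k$. The ratio is then at least $1+c_b'/k^2$, which exceeds $1+1/\log^3n$ for large $k$. For the second claim take the constant $\beta$ from Gap-ETH. The ratio then exceeds $n^\alpha$ for $\alpha=c_b'\beta^3/(2C)$.
\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelim}}
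\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Call a positive function of $\vu$ \emph{good} if it is concave in $\vu$ and its logarithm is convex in $\ln\vu$. The coordinates $\vu_j$ are good. Consider weighted geometric means, and the maps $\vz\mapsto(\sum_ic_i\vz_i^a)^{1/a}$ with $0<a\le1$ and $c_i\ge0$ not all zero. These maps are monotone and concave, and they preserve log-convexity. So they send good functions to good functions. It follows in turn that
\[
\vy_i^q=\Bigl(\sum_j\mA_{ij}\vu_j^{1/q}\Bigr)^q,\qquad
f=\Bigl(\sum_i(\vy_i^q)^{p/q}\Bigr)^{q/p},\qquad
g_{ij}=\vu_j^{1/q}\,(\vy_i^q)^{(p-1)/q}\,f^{(q-p)/q}
\]
are good. Hence $\vG_j=\sum_i\mA_{ij}g_{ij}$ is concave in $\vu$ and convex in $\ln\vu$. The two tangent inequalities are
\[
\vG(\vu\vt)\ge\vG(\vu)+\mW\ln\vt
\qquad\text{and}\qquad
\vG(\vu\vt)\le\vG(\vu)+\mW(\vt-\ones)=\mW\vt .
\]
Finally, $f$ is concave and homogeneous, so $f(\vv)\le\langle\nabla f(\vu),\vv\rangle\le\norm{\vv}_1\max_j\vPhi(\vx)_j$ for every $\vv>\zeros$.
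\end{proof}

\section{Proofs from Section~\ref{sec:algo}}

\subsection{Proof of Lemma~\ref{lem:compare}}
\label{app:compare}

\begin{proof}
The map $\vu\mapsto(\vG(\vu)+\vu^{1-\sigma})/\lambda$ is monotone and continuous. Started at a supersolution, its iterates form a non-increasing sequence of supersolutions. They are bounded below by $\lambda^{-1/\sigma}\ones$, so they converge to a positive solution $\vv$.

Let $\vu$ be any supersolution, and suppose that $c=\max_j\vv_j/\vu_j>1$. At a coordinate $j$ attaining the maximum,
\[
\lambda\vv_j=\vG_j(\vv)+\vv_j^{1-\sigma}\le c\,\vG_j(\vu)+c^{1-\sigma}\vu_j^{1-\sigma}<c\lambda\vu_j=\lambda\vv_j ,
\]
a contradiction. The last claim holds because $\vu^{[\lambda']}$ is a $\lambda$-supersolution.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:outer}}
\label{app:outer}

\begin{proof}
\emph{Invariant.} We claim that $\vu$ is $(1+1/\sigma)$-close throughout, and $\delta$-close at the end of each inner loop. Initially $\vG(\ones)\le f(\ones)\ones=\ones$, so $\ones$ is a $2$-supersolution. It is $(\ln2/\sigma)$-close because $\vu^{[2]}\ge2^{-1/\sigma}\ones$. By Lemma~\ref{lem:newton}, a step turns a bound $R\ge1$ into $R-1/4$, and a bound $R\le1$ into $R/2+\delta/4$. So the inner loop ends with $R\le\delta$.

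Now let $\lambda'=\lambda-\eta/2$ and $\vu'=2^{1/\sigma}\vu$. Since $\eta\le\vu_j^{-\sigma}$ and $\vG$ is homogeneous,
\[
\lambda'-\vG_j(\vu')/\vu'_j\ge\vu_j^{-\sigma}-\eta/2\ge\vu_j^{-\sigma}/2=(\vu_j')^{-\sigma}.
\]
So $\vu'$ is a $\lambda'$-supersolution. As $\vu^{[\lambda']}\ge\vu^{[\lambda]}$, it is $(\delta+\ln2/\sigma)$-close. This proves the claim.

\emph{Number of phases.} At the end of an inner loop, Lemma~\ref{lem:gap} gives $\eta\le\lambda-\Lambda\le e\eta$. Each update therefore multiplies $\lambda-\Lambda$ by at most $1-1/(2e)$. An update takes place only if $\lambda-\Lambda\ge\eta>\delta\lambda\ge\delta/n$. So there are $O(\log(n/\delta))$ phases of $O(\log(n/\delta))$ steps each, and $\delta\ge\epsilon/8$.

\emph{Output.} At termination $\vu^{[\lambda]}\le\vu\le e^\delta\vu^{[\lambda]}$ and $\eta\le\delta\lambda$. By Lemma~\ref{lem:gap},
\[
\frac{f(\vu)}{\norm{\vu}_1}\ge e^{-\delta}(\lambda-e\eta)\ge(1-4\delta)\lambda\ge(1-4\delta)\max_j\vPhi(\vx)_j .
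\]
Since $(1-\epsilon)^q\le e^{-q\epsilon}\le1-\min\{q\epsilon,1\}/2=1-4\delta$, this gives \eqref{eq:goal}.

\emph{Range of the iterates.} We have $\lambda-\Lambda\ge\delta\lambda/2$ in every phase. This holds initially because $\Lambda\le1$, and after an update because $\lambda'-\Lambda\ge\eta/2>\delta\lambda/2$. Lemma~\ref{lem:gap} with $R=1+1/\sigma$ gives $\lambda-\Lambda\le e^2\norm{\vu}_\infty^{-\sigma}$ for every iterate. Hence
\[
1\le\lambda\vu_j^\sigma\le2e^2/\delta\le15/\delta\qquad\text{for all }j .
\]
This yields the lower bound on $\vb_j=\sigma\vu_j^{1-\sigma}$ and the bound on $\vu_i/\vu_j$. The other inequalities in \eqref{eq:range} follow from Lemma~\ref{lem:newton} and the non-negativity of $\mW$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:solver}}
\label{app:solver}

\begin{proof}
Let $r$ be a large multiple of $\log(n\kappa)$, and let $S_k=2^{-k}n\kappa$. Start from $\vd^{(0)}=\kappa\ones$, which bounds the weighted degrees of $\mL$. For $k=0,1,\dots$, run a level with weights $\vd^{(k)}$ to obtain $\vz^{(k)}$ and $\mK^{(k)}$, and set
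\[
\vd^{(k+1)}_i=\sum_jw_{ij}\norm{\vz^{(k)}_i-\vz^{(k)}_j}_2^2+\frac{S_k}{4n}.
\]
This vector takes $4r$ products with $\mL$, because $\sum_jw_{ij}(\vv_i-\vv_j)^2=2\vv_i(\mL\vv)_i-(\mL\vv^2)_i$ for every $\vv$. We run $\lceil\log_2(n\kappa)\rceil$ levels, and we may assume that the conclusions of Lemma~\ref{lem:level} hold at all of them. By part (a) and induction, $\norm{\vd^{(k)}}_1\le S_k$. Also $\vd^{(k)}_i\ge S_k/(2n)$.

Let $\mH^{(k)}=\sum_{l<k}\mK^{(l)}$ and $\mD^{(k)}=\diag(\vd^{(k)})$. We claim that
\begin{equation}
\label{eq:precond}
\mL\preceq2\mH^{(k)}+2\mD^{(k)},\qquad\mH^{(k)}\preceq k\Gamma\mL .
\end{equation}
The second inequality is part (c). For the first, assign each edge $ij$ to the first level $l$, if any, at which $\norm{\vz_i^{(l)}-\vz_j^{(l)}}_2\le1$. The edges not assigned before level $l$ have weighted degrees at most $\vd^{(l)}$. This is clear for $l=0$, and for $l\ge1$ it holds because these edges are longer than $1$ at level $l-1$. In particular, the Laplacian of the edges not assigned before level $k$ is at most $2\mD^{(k)}$.

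Next fix a partition $\mathcal P$ of level $l$, and consider the edges assigned to level $l$ that lie inside its parts. In each part, apply $(\vv_i-\vv_j)^2\le2(\vv_i-a)^2+2(\vv_j-a)^2$ with the optimal $a$. The degree bound shows that the Laplacian of these edges is at most $2\mK_{\mathcal P,\vd^{(l)}}$. By part (b), every edge assigned to level $l$ is covered by some partition. Summing over partitions and levels proves \eqref{eq:precond}.

It remains to solve the systems. By \eqref{eq:precond} and $1/\phi\le\Gamma$,
\[
\tfrac13(\mL+\phi\mD^{(k)})\preceq\mH^{(k)}+\mD^{(k)}\preceq(k+1)\Gamma\,(\mL+\phi\mD^{(k)}).
\]
The middle matrix is known before level $k$ begins. It is the Schur complement of an explicit SDDM matrix with $O((kr+1)n)$ nonzero entries, obtained by adding the centers of the stars. Its inverse is a principal submatrix of the inverse of that matrix, so Theorem~\ref{thm:sdd} approximates it within a factor $2$. Except with probability $(n\kappa)^{-c}/2$, all Cauchy variables are bounded by $\poly(n\kappa)$. All condition numbers, and all ratios within a right-hand side, are then $\poly(n\kappa)$. So Lemma~\ref{lem:cg} solves each system of level $k$ in $\polylog(n\kappa)$ iterations. The parts of a grid partition are found by sorting.

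For $k=\lceil\log_2(n\kappa)\rceil$ we have $\mD^{(k)}\preceq\mI\preceq\diag(\mM\ones)$. Thus \eqref{eq:precond} gives
\[
\tfrac13\mM\preceq\mH^{(k)}+\diag(\mM\ones)\preceq k\Gamma\mM .
\]
One more use of Theorem~\ref{thm:sdd} and Lemma~\ref{lem:cg} solves $\mM\vt=\vb$.
\end{proof}

\section{Proofs from Section~\ref{sec:hard}}
\label{app:hard}

\subsection{Proof of Lemma~\ref{lem:complete}}

\begin{proof}
Let $\rho=e^{-T}$, so that $(p-1)\rho^2=q-1$ and $s(T)=p\rho$. By Mehler's formula, the kernel of $\cK$ is
\[
e^{-\tau Tv_T(y)}\,(1-\rho^2)^{-k/2}\exp\Bigl(\frac{2\rho\langle x,y\rangle-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}\Bigr).
\]
The first factor is at most $e^k$. So for any constant $R$, the kernel of $\cK'$ is at most $e^{C_0k}$, with $C_0$ depending only on $R$, $p$ and $q$.

Suppose that the formula is satisfiable, and choose $w\in[0,2\pi]^k$ with $V(w)=0$. Let $g(x)=\exp(\langle w,x\rangle-q|w|^2/2)$. Then $U_Tg(y)=\exp(\rho\langle w,y\rangle-p\rho^2|w|^2/2)$. So $g^q\,d\gamma$ is the law of $qw+Z$, and $(U_Tg)^p\,d\gamma$ is the law of $s(T)w+Z$. In particular $\norm{g}_q=1$. By Jensen's inequality and \eqref{eq:v},
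\[
\norm{\cK g}_p^p=\E\,e^{-p\tau Tv_T(s(T)w+Z)}\ge e^{-p\tau TV(w)}=1 .
\]
Let $E$ be the complement of the ball of radius $R\sqrt k$. Since $|w|\le2\pi\sqrt k$, we can choose $R$, depending only on $p$ and $q$, so that both laws give $E$ mass at most $e^{-2pk}$. Nelson's theorem \cite{Nel73} states that $\qp{U_T}=1$. Hence
\[
\norm{\cK g-\cK'g}_p\le e^k\bigl(\norm{1_EU_Tg}_p+\norm{1_Eg}_q\bigr)\le2e^{-k}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

\begin{proof}
Let $\mathcal J_1$ be the operator $\mathcal J$ with the measure on its output variable replaced by the empirical measure of $y_1,\dots,y_n$. If $\norm{g}_q\le1$, then $|\mathcal Jg|\le M$. On $[-M,M]$ the function $|t|^p$ is $pM^{p-1}$-Lipschitz and vanishes at zero. Let $\chi_1,\dots,\chi_n$ be independent uniform signs. Symmetrization and the contraction principle \cite[Lemma~6.3 and Theorem~4.12]{LT91} give
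\begin{align*}
\E\,\bigl|\qp{\mathcal J_1}^p-\qp{\mathcal J}^p\bigr|
&\le\E\sup_{\norm{g}_q\le1}\Bigl|\frac1n\sum_i|\mathcal Jg(y_i)|^p-\norm{\mathcal Jg}_p^p\Bigr|\\
&\le4pM^{p-1}\,\E\sup_{\norm{g}_q\le1}\Bigl|\frac1n\sum_i\chi_i\,\mathcal Jg(y_i)\Bigr|
=4pM^{p-1}\,\E\,\Bigl\lVert\frac1n\sum_i\chi_iJ(y_i,\cdot)\Bigr\rVert_{q^*}.
\end{align*}
By Jensen's and Khintchine's inequalities, the last expectation is $O(M/\sqrt n)$. We have $|a-a'|^p\le|a^p-(a')^p|$ for $a,a'\ge0$. So by Markov's inequality, with probability at least $0.995$ the two norms differ by $O(Mn^{-1/(2p)})$.

Now apply the same argument to the adjoint of $\mathcal J_1$, which maps $L_{p^*}$ to $L_{q^*}$, using the points $x_j$. With probability at least $0.995$ this changes the norm by $O(Mn^{-1/(2q^*)})$. Both measures are now empirical, and the norm of the resulting operator is exactly $\qp{\mA}$.
\end{proof}

\end{document}
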